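\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{Polyhedra with at most eight cubic vertices are prism-hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is prism-hamiltonian if its prism, that is, its Cartesian product with $K_2$, has a Hamilton cycle.
We prove that every polyhedron with at most eight cubic vertices is prism-hamiltonian. With at most seven cubic vertices the prism is pancyclic, and seven is best possible.
Any number of cubic vertices can be allowed if there is a triangular face and every 3-cut has a side with at most two of them.
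We also construct arbitrarily large polyhedra with exactly 45 cubic vertices that are not prism-hamiltonian, which solves a problem of \v Spacapan.
\end{abstract}

\section{Introduction}

By a theorem of Tutte \cite{tutte}, 4-connected planar graphs are hamiltonian. Polyhedra, that is, 3-connected planar graphs, need not be, and one may ask how close to hamiltonian they must come. Gao and Richter \cite{GR} showed that each polyhedron has a 2-walk, a closed walk that visits every vertex once or twice. Prism-hamiltonicity lies between the existence of a Hamilton path and the existence of a 2-walk, and the conjecture that all polyhedra have this property is attributed to Rosenfeld and Barnette \cite{RB}, see also \cite{kaiser}.

The conjecture holds for cubic polyhedra \cite{paulraja,cada}, and for triangulations and bipartite polyhedra \cite{BE}, but \v Spacapan \cite{counter} disproved it in general. Ikegami, Maezawa and Zamfirescu \cite{IMZ} found counterexamples in which almost all vertices are cubic, and counterexamples that contain a given polyhedron as an induced subgraph. \v Spacapan \cite{source} then proved that a counterexample must have at least one cubic vertex, and asked whether the proportion of cubic vertices in large counterexamples can be arbitrarily small. He showed that a polyhedron without cubic vertices has a spanning bipartite cactus, a property which implies prism-hamiltonicity and which, by a result of Lo \cite{lo}, is strictly stronger for polyhedra.

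In this paper we extend the theorem of \cite{source} in two ways. First, every polyhedron with at most eight cubic vertices has a spanning bipartite cactus. If it has at most seven, then its prism is pancyclic, that is, it has cycles of all lengths from three to its order (Theorem \ref{eight}). The cube shows that seven is best possible. Second, both conclusions hold with any number of cubic vertices, provided that there is a triangular face and that every 3-cut has a side with at most two cubic vertices (Theorem \ref{local}). This covers all essentially 4-connected polyhedra with a triangular face. For the existence of the cactus, two cannot be replaced by three (Theorem \ref{sharp}). Finally we answer the question of \cite{source}: there are arbitrarily large polyhedra with exactly 45 cubic vertices that are not prism-hamiltonian (Theorem \ref{fortyfive}). The least number of cubic vertices in a counterexample is therefore between 9 and 45. We have not been able to determine it.

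Our proof does not use the results of \cite{source}. It starts from the method of Gao, Richter and Yu \cite{GRY}, who found Tutte paths whose bridges have distinct representatives. We show that such a path can be led through a prescribed internal vertex. Without the representatives, Tutte cycles through prescribed vertices were obtained by Jackson and Yu \cite{JY}, and were used to deal with a bounded number of 3-cuts in \cite{JY,BZ}. The rerouting in Lemma \ref{absorb} is Thomassen's \cite{thomassen}, and the use of Euler's formula in Lemma \ref{twocubic} follows \cite{source}. The obstruction in our constructions, an odd cycle that has to be traversed between two nonadjacent vertices, comes from \cite{counter}.

\section{Preliminaries}

For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ that have a neighbor in $X$. If $x,y$ lie on a path $P$, then $P[x,y]$ is the subpath between them, and a round bracket indicates that the corresponding end is deleted. The parity of a path or a cycle is the parity of its length. In the prism $G\Box K_2$ the two copies of a vertex $v$ are $v_0$ and $v_1$, and the edge $v_0v_1$ is {\em vertical}.

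As in \cite{source}, a {\em cactus} is a connected graph whose blocks are edges or cycles and in which no vertex lies in more than two blocks. A vertex is {\em good} if it lies in at most one block. If two bipartite cacti have exactly one common vertex, and it is good in both, then their union is a bipartite cactus. We say that one is {\em hung} on the other at this vertex.

\begin{proposition}[{\cite[Theorem 2.3]{ENS}}]\label{cactus}
The prism over a bipartite cactus with at least two vertices has a Hamilton cycle containing the vertical edge at each good vertex.
\end{proposition}

Such a cycle is obtained as follows. Over each block take a Hamilton cycle that uses all vertical edges, form the union, and delete the vertical edges at the cutvertices.

A vertex of a plane graph is {\em external} if it is incident to the unbounded face, and {\em internal} otherwise. A plane graph $B$ is a {\em circuit graph} if the graph $B^+$, obtained by adding a vertex adjacent to all external vertices, is 3-connected. A circuit graph is 2-connected, and we denote its outer cycle by $C$. We use the following standard facts.
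\begin{itemize}
\item[(C1)] A polyhedron is a circuit graph, and so is a polyhedron with one external vertex deleted. The subgraph of a circuit graph bounded by a cycle is a circuit graph. Joining two nonadjacent vertices inside a bounded face of a circuit graph gives a circuit graph.
\item[(C2)] From each internal vertex of a circuit graph there are three paths to $C$, disjoint apart from this vertex, each meeting $C$ only at its end. In particular, every nonempty set of internal vertices has at least three neighbors.
\end{itemize}

A {\em chain} from $b_0$ to $b_n$ is a connected plane graph with blocks $B_1,\ldots,B_n$ and cutvertices $b_1,\ldots,b_{n-1}$, where each $B_i$ is an edge or a circuit graph, $b_{i-1}$ and $b_i$ are distinct external vertices of $B_i$, and each block lies in the unbounded face of the others. A single vertex is a chain with $n=0$. If $Q$ is a path in $C$ and $C-V(Q)$ is nonempty, then the blocks of $B-V(Q)$ that contain an edge of $C-V(Q)$ form a chain between the ends of $C-V(Q)$. We call it the chain {\em along} $C-V(Q)$. The rest of $B$ lies in its unbounded face.

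\begin{lemma}[{\cite[Lemma 3]{GR}}]\label{chain}
Let $B$ be a circuit graph and $x\in V(C)$. Then $B-x$ is a chain between the neighbors of $x$ on $C$. The outer cycle of each 2-connected block $B_i$ consists of two $b_{i-1}b_i$-paths. One of them is $B_i\cap C$, and the other contains all neighbors of $x$ in $B_i$.
\end{lemma}

Applying this after subdividing an edge $e$ of $C$, we see that $B-e$ is a chain between the ends of $e$. Euler's formula for a connected plane graph can be written as
\begin{equation}\label{euler}
\sum_{v}(4-\deg v)+\sum_F(4-|F|)=8,
\end{equation}
where $F$ runs over all faces. For a 2-connected plane graph with outer cycle $C$ this becomes
\begin{equation}\label{euler2}
\sum_{v\notin V(C)}(4-\deg v)+\sum_{v\in V(C)}(3-\deg v)=4+\sum_{F\text{ bounded}}(|F|-4).
\end{equation}

Let $G$ be a polyhedron. Its faces are bounded by induced nonseparating cycles. A {\em fragment} of $G$ is a nonempty set $X$ of vertices such that $|N(X)|=3$ and $\overline X=V(G)\setminus(X\cup N(X))$ is nonempty. Since $G$ has no $K_{3,3}$-minor, $X$ and $\overline X$ are the two components of $G-N(X)$. In particular, fragments are connected, and $\overline X$ is a fragment too.

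Let $N(X)=\{a,b,c\}$, and let $J_X$ be the graph formed by the edges that have an end in $X$. Adding the triangle $abc$ to $J_X$ gives a polyhedron, which we draw with outer cycle $abc$. By Lemma \ref{chain}, $J_X-c$ is a chain from $a$ to $b$, and $J_X-\{b,c\}$ is a chain from $a$ to a vertex of $X$. The bounded faces of $J_X$ are faces of $G$.

\section{Tutte paths through a prescribed vertex}

\begin{definition}
Let $T$ be a subgraph of a plane graph $B$. The {\em bridges} of $T$ are the components of $B-V(T)$, and the {\em attachments} of a bridge are its neighbors. We call $T$ {\em sparse} in $B$ if
\begin{itemize}
\item[(i)] each bridge has at most three attachments, and at most two if it contains an external vertex of $B$, and
\item[(ii)] one can assign to each bridge a pair of its attachments so that the pairs are distinct and are the edges of a forest on $V(T)$.
\end{itemize}
We refer to this forest, whose edges need not belong to $B$, as a {\em forest for} $T$.
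\end{definition}

Condition (i) is the usual Tutte condition. Given (ii), choose a root in each tree, direct the edges away from the roots, and represent each bridge by the head of its edge. This gives distinct {\em representatives} of the bridges, none of which is a root.

Call a circuit graph {\em tractable} if for all distinct external vertices $s,t$ and every vertex $r$ it has a sparse $st$-path through $r$. A chain whose 2-connected blocks are tractable has a sparse path between its ends through any given vertex, obtained by concatenation. We shall prove by induction that all circuit graphs are tractable. In the next three lemmas $B$ is a circuit graph, and {\em we assume that all circuit graphs with fewer vertices than $B$ are tractable}.

\begin{lemma}\label{delete}
Let $pq\in E(C)$ and $t\in V(C)\setminus\{p\}$. Then $B-p$ has a $qt$-path $P$ such that $P\cup\{p\}$ is sparse in $B$.
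\end{lemma}
\proof
Write $B-p$ as a chain $B_1,\ldots,B_n$ with $b_0=q$. If $t=q$, put $k=0$ and let $P$ consist of $q$. Otherwise let $k$ be least with $t\in V(B_k)$. Let $P$ be the union of sparse $b_{i-1}b_i$-paths in $B_i$ for $i<k$ and a sparse $b_{k-1}t$-path through $b_k$ in $B_k$.

For $i\le k$, the path $P\cap B_i$ connects $b_{i-1}$ and $b_i$, so a bridge in $B_i$ meets at most one of the two paths of Lemma \ref{chain}. Hence it gains the attachment $p$ only if it had at most two attachments and has no vertex on $C$. If $k<n$, there is one further bridge, with attachments $b_k$ and $p$. We add the edge $b_kp$ to the union of the forests of the blocks.
\qed

\begin{lemma}\label{absorb}
Let $Q$ be a path in $C$ with $C-V(Q)$ nonempty, and let $H$ be the chain along $C-V(Q)$. Let $T$ be a sparse path in $H$, with forest $\Phi$, such that the ends of $T$ lie on $C$ and $T$ contains both ends of $C-V(Q)$. Then $B-V(T)$ has a path $Q'$, with the same ends as $Q$, such that $T\cup Q'$ is sparse in $B$. Its forest can be chosen as the disjoint union of a subgraph of $\Phi$ and a forest on $V(Q')$.
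\end{lemma}
\proof
For a bridge $D$ of $T\cup Q$ in $B$, let $S(D)$ be the set of its attachments on $T$. A component of $B-V(Q\cup H)$ has at most one neighbor in $H$, and hence has a neighbor on $Q$. So either $D$ misses $H$ and $|S(D)|\le1$, or $D\cap H$ is a bridge of $T$ in $H$ whose set of attachments is $S(D)$. If $D$ has no attachment on $Q$, then $D\subseteq H$, and $D$ keeps its edge of $\Phi$.

Suppose that $D$ has an attachment on $Q$. If $D$ meets $H$, then it contains an external vertex of $H$. Thus $|S(D)|\le 2$, and in the case of equality $S(D)$ is the edge of $\Phi$ assigned to $D\cap H$. Moreover $D$ has no vertex on $C$, since a path through $D$ from such a vertex to $Q$ would cross the part of $T$ that joins the ends of $C-V(Q)$. If $D$ has only one attachment on $Q$, then $|S(D)|=2$ by (C2), and again $D$ keeps its edge.

Now let $D$ have at least two attachments on $Q$, and let $I_D$ be the shortest subpath of $Q$ containing them. Choose a path $R_D$ of length at least two between the ends of $I_D$, with all inner vertices in $D$, so that the disc bounded by $I_D\cup R_D$ is maximal. Let $B_D$ be the circuit graph in this disc. It is disjoint from $T$, because $T$ is connected, meets $C$, and avoids $I_D\cup R_D$. By planarity any two of these discs are nested or share at most one vertex, which lies on $Q$. Call $D$ {\em maximal} if its disc lies in no other. Every nonmaximal bridge with at least two attachments on $Q$ lies in the disc of a maximal bridge. So does every other bridge attached at an inner vertex of $I_D$ for some maximal $D$.

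Fix a maximal $D$, write $R=R_D$, and let $s,t$ be the ends of $R$. By the choice of $R$, no edge outside $B_D$ joins an inner vertex of $R$ to a vertex of $R$. For the same reason every component $K$ of $D-V(B_D)$ has exactly one neighbor in $B_D$, an inner vertex of $R$. By (C2), such a component can exist only if $|S(D)|=2$, and then it is adjacent to both vertices of $S(D)$.

If $|S(D)|\le1$, let $w$ be any inner vertex of $R$. Suppose that $S(D)=\{p,q\}$. Say that an inner vertex of $R$ {\em sees} $p$ if it is adjacent to $p$ or to a component $K$, and likewise for $q$. There are disjoint subpaths of $T$ from $p$ and from $q$ to $C$. By planarity we can therefore name $p$ and $q$ so that no vertex seeing $q$ strictly precedes, on $R[s,t]$, a vertex seeing $p$. Let $w$ be the last vertex that sees $p$. Then every component $K$ has $N(K)=\{p,q,w\}$, and there is at most one, since $B^+$ is 3-connected and planar. If $K$ exists, we assign to it the edge $pq$ of $\Phi$.

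In both cases the vertices $s,t,w$ divide the outer cycle of $B_D$ into three open arcs. The arc $I_D(s,t)$ has no neighbor outside $B_D$. Each of $R(s,w)$ and $R(w,t)$ has at most one, and has no vertex on $C$. Let $P_D$ be a sparse $st$-path through $w$ in $B_D$. A bridge of $P_D$ that meets the outer cycle of $B_D$ has only two attachments in $B_D$, so it meets only one of the three arcs. Hence all bridges of $P_D$ satisfy (i) in $B$.

Obtain $Q'$ from $Q$ by replacing $I_D$ with $P_D$ for every maximal $D$. The union of the forests of the paths $P_D$ is a forest on $V(Q')$. All other bridges of $T\cup Q'$ have received distinct edges of $\Phi$.
\qed

\begin{lemma}\label{cycle}
Let $e,f$ be distinct edges of $C$ and let $r\in V(B)$. Then $B$ has a sparse cycle $Z$ through $e$, $f$ and $r$, with a forest in which no edge joins the two components of $Z-\{e,f\}$.
\end{lemma}
\proof
The graph $C-\{e,f\}$ consists of two paths. One of them contains $r$, or the ends of two of the paths from $r$ given by (C2). Let $Q$ be the other one. Then $r$ lies in the chain $H$ along $C-V(Q)$. Take a sparse path $T$ through $r$ between the ends of $H$, and apply Lemma \ref{absorb}. The cycle formed by $T$, $Q'$, $e$ and $f$ is as required.
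\qed

\begin{theorem}\label{path}
Every circuit graph is tractable.
\end{theorem}
\proof
Let $B$ be a circuit graph such that all smaller ones are tractable. The three lemmas then apply to all circuit graphs with at most $|V(B)|$ vertices. Let $s,t,r$ be given, and let $A$ and $A'$ be the $st$-paths in $C$, both ordered from $s$ to $t$.

For each bounded face $F$ that meets both $A-t$ and $A'-s$, let $p_F$ be its first vertex on $A$ and $q_F$ its last vertex on $A'$. The pairs $p_Fq_F$, the first edge of $A'$ and the last edge of $A$ are called {\em rungs}. Draw each rung that is not an edge of $B$ inside a face that defines it. The rungs are noncrossing edges between the disjoint paths $A-t$ and $A'-s$. They are therefore linearly ordered, and they divide the disc bounded by $C$ into {\em cells}, each of which is a circuit graph. We always write the end on $A-t$ first.

Let $r$ lie in the cell between consecutive rungs $pq$ and $p_2q_2$, in this order. The paths $A[p,p_2)$ and $A'(q,q_2]$ are disjoint, and the whole construction is symmetric under exchanging $s$ with $t$ and $A$ with $A'$. By (C2) we may thus assume the following.
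\begin{itemize}
\item[($*$)] Either $r$ lies in $\{p_2\}\cup A'[q,q_2]$, or $r$ is joined to two distinct vertices of this set by paths through the interior of the cell that have only $r$ in common.
\end{itemize}
Let $p_1q_1$ be the last rung whose end on $A$ strictly precedes $p_2$. If $p_2=s$, let $p_1q_1$ be the first edge of $A'$. Now erase all added rungs except $p_1q_1$ and $p_2q_2$. These two rungs divide the graph into three parts: $B_0$ containing $s$, the middle part $M$, and $B_2$ containing $t$. Here $M$ is a circuit graph, and each of $B_0,B_2$ is a circuit graph or consists of its rung. Put $Q=A[p_1,p_2)$.

We claim that the path $L$ formed by $p_2q_2$ and $A'[q_1,q_2]$ lies in a single block $H$ of $M-V(Q)$. An inner vertex $b$ of $L$ belongs to $A'(q_1,q_2]$. If a bounded face of $M$ at $b$ met $Q$, the face $F$ of $B$ containing it would have $p_F$ before $p_2$ and $q_F$ after $q_1$, contrary to the choice of $p_1q_1$. So the boundaries of the bounded faces at $b$ avoid $Q$, and both edges of $L$ at $b$ lie in the same block. This proves the claim. By ($*$), $r\in V(H)$.

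If $p_2q_2$ is an added edge, then it was drawn in a face whose first vertex on $A$ is $p_2$. The bounded face of $M$ at $p_2q_2$ then avoids $Q$, so $H$ is 2-connected. Hence, if $H$ is a single edge, it is an edge of $B$, and we put $T=H$. Otherwise apply Lemma \ref{cycle} to $H$ with $e=p_2q_2$, with another edge $f$ of its outer cycle at $q_1$, and with $r$, and put $T=Z-e$. In both cases $T$ is a sparse $p_2q_2$-path in $H$ through $q_1$ and $r$, and $p_2,q_2$ lie in different trees of its forest.

If $Q$ is empty, then $H=M$ and we put $P_1=T$. Otherwise apply Lemma \ref{absorb} in $M$, and let $P_1$ consist of $Q'$, the edge of $A$ entering $p_2$, and $T$. Thus $P_1$ is a sparse $p_1q_2$-path in $M$ through $q_1,p_2$ and $r$, and it uses no added edge. Lemma \ref{delete} gives an $sp_1$-path $P_0$ in $B_0-q_1$ and a $q_2t$-path $P_2$ in $B_2-p_2$. If $B_0$ or $B_2$ is a rung, the corresponding path is a single vertex.

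The union $P=P_0\cup P_1\cup P_2$ is an $st$-path of $B$ through $r$. It contains $p_1,q_1,p_2,q_2$, so each of its bridges lies in one of the three parts and satisfies (i). Let $\Phi_0,\Phi_1,\Phi_2$ be the three forests. Since $p_2$ and $q_2$ lie in different trees of $\Phi_1$, the union $\Phi_1\cup\Phi_2$ is a forest. If $Q$ is empty, then $\Phi_0$ has no edges. Otherwise the tree of $\Phi_1\cup\Phi_2$ containing $p_1$ lies in $V(Q')$ and so avoids $q_1$. In either case $\Phi_0\cup\Phi_1\cup\Phi_2$ is a forest.
\qed

Thus Lemma \ref{cycle} holds for all circuit graphs. Choosing for $e$ and $f$ the edges that follow $x$ and $y$ in a fixed direction around $C$, we obtain the following.

\begin{corollary}\label{xy}
Let $x,y$ be distinct external vertices of a circuit graph $B$, and let $r\in V(B)$. Then $B$ has a sparse cycle through $x,y,r$ whose bridges have distinct representatives different from $x$ and $y$.
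\end{corollary}

\section{The proof of the main results}

Throughout this section $G$ is a polyhedron, and a vertex is cubic if it has degree three in $G$.

\begin{definition}
A fragment $X$ is {\em light} if it contains at most two cubic vertices or $J_X$ is bipartite, and {\em heavy} otherwise. It is {\em attachable at} $a\in N(X)$ if $G[X\cup\{a\}]$ has a spanning bipartite cactus in which $a$ is good, and {\em attachable} if this holds for every $a\in N(X)$.

Let $N(X)=\{a,b,c\}$. An {\em $ab$-route} of $X$ is a spanning subgraph of $J_X-c$ that consists of an $ab$-path and of disjoint bipartite cacti, each meeting the path in exactly one vertex, which is an inner vertex of the path and is good in the cactus. The parity of the route is that of the path.
\end{definition}

\begin{definition}
A {\em link} $(B,x,y)$ consists of a subgraph $B$ of $G$, drawn as a circuit graph, and distinct external vertices $x,y$ with the following property. Let $A,A'$ be the $xy$-paths in the outer cycle, and let $I=V(B)\setminus\{x,y\}$. There are vertices $u,v\notin V(B)$, possibly equal, such that every edge of $G$ that has an end in $I$ and is not in $B$ joins $A(x,y)$ to $u$ or $A'(x,y)$ to $v$. We call $I$ the {\em interior} of the link.
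\end{definition}

For a fragment $X$, the 2-connected blocks $B_i$ of the chains $J_X-c$ and $J_X-\{b,c\}$ form links $(B_i,b_{i-1},b_i)$. Conversely, let $T$ be a sparse path or cycle through $x$ and $y$ in a link. A bridge of $T$ meets at most one of $A,A'$, so it has at most three neighbors in $G$ and is a fragment. In the same way, the bridges of a sparse $ab$-path in $J_X-c$, and of a sparse subgraph of $J_X$ containing $a,b,c$, are fragments contained in $X$.

\begin{lemma}\label{twocubic}
The interior of a bipartite link contains at least two cubic vertices.
\end{lemma}
\proof
The right side of (\ref{euler2}) is at least 4. On the left, $x$ and $y$ contribute at most 1 each. Any other vertex $z$ contributes at most $4-\deg_G z$, since at most one edge at $z$ is missing from $B$, and none if $z$ is internal.
\qed

\begin{lemma}\label{flip}
Let $X$ be a fragment with $N(X)=\{a,b,c\}$. If $J_X-c$ is not bipartite and has a Hamilton $ab$-path, then $X$ has $ab$-routes of both parities.
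\end{lemma}
\proof
The Hamilton path $P$ is a route. Some edge $pq$ of $J_X-c$ joins two vertices at even distance on $P$, and we may assume that $p\in X$. Replace $P[p,q]$ by this edge, and hang $P[p,q)$ at $p$.
\qed

\begin{lemma}\label{zero}
Let $W$ be a fragment that contains no cubic vertex and no smaller fragment, and let $N(W)=\{a,b,c\}$. Then each of $J_W-c$ and $J_W$ has a Hamilton $ab$-path and a Hamilton cycle, and $W$ has $ab$-routes of both parities.
\end{lemma}
\proof
The chain $J_W-c$ is not a path, as $W$ has no cubic vertex. The interior of any of its 2-connected blocks is a fragment, and hence equals $W$. So $J_W-c$ is a link, and it is not bipartite by Lemma \ref{twocubic}. By symmetry each of $a,b,c$ has at least two neighbors in $W$. Therefore $J_W$ is 2-connected, and by (C1) it is a circuit graph.

Apply Theorem \ref{path} and Corollary \ref{xy}, with the external vertices $a,b$, to $J_W-c$, and also to $J_W$ with $r=c$. The resulting paths and cycles meet $W$, so their bridges would be smaller fragments. Hence they have no bridges. The last assertion follows from Lemma \ref{flip}.
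\qed

\begin{lemma}\label{one}
Let $X$ be a fragment with exactly one cubic vertex, and suppose that every fragment contained in $X$ contains this vertex. Then $X$ has an even $ab$-route for all distinct $a,b\in N(X)$.
\end{lemma}
\proof
A sparse $ab$-path in $J_X-c$ through the cubic vertex has no bridges. If $J_X-c$ is not bipartite, apply Lemma \ref{flip}. Otherwise, by Lemma \ref{twocubic}, all its blocks are edges. Then all vertices of $X$ are cubic, so $J_X-c$ is a path of length two.
\qed

\begin{theorem}\label{link}
Let $(B,x,y)$ be a link which is bipartite or has at most two cubic vertices in its interior. Then $B$ has a spanning bipartite cactus in which $x$ and $y$ are good.
\end{theorem}
\proof
We use induction on the size of the interior $I$. Let $U\subseteq I$ be a fragment and let $a$ be a neighbor of $U$ in $B$. The induction hypothesis applies to the 2-connected blocks of the chain $G[U\cup\{a\}]$, so $U$ is attachable at $a$.

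For any $r\in V(B)$, Corollary \ref{xy} gives a cycle $Z$ through $x,y,r$ whose bridges are fragments in $I$ with distinct representatives other than $x,y$. If $Z$ is even, we hang the bridges at their representatives and are done. So we may assume that $B$ is not bipartite, and hence that $I$ contains at most two cubic vertices.

\medskip
{\em Case 1: $I$ contains a fragment without cubic vertices.}\\
Let $W$ be a minimal such fragment, and choose $Z$ with $r\in W$. No bridge of $Z$ lies inside $W$. Let $Z_W$ be formed by the edges of $Z$ that have an end in $W$. Either $Z_W$ is a path, whose ends we call $a$ and $b$, or $Z_W=Z$, in which case $x,y\in N(W)$ and we put $a=x$, $b=y$. Let $c$ be the third neighbor of $W$. A bridge that meets $W$ or has an attachment in $W$ must contain $c$.

Suppose first that $c$ lies neither on $Z_W$ nor in a bridge. Then no bridge meets $W$ or is represented in $W$. If $Z_W$ is a path, we use Lemma \ref{zero} to replace it by an $ab$-route of $W$ that makes the cycle even, and we hang the bridges. If $Z_W=Z$, then no vertex is available as a representative, so there are no bridges. A Hamilton $ab$-path of $J_W-c$ is then the required cactus.

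Suppose next that $c$ lies on $Z_W$ or in a bridge $D$. In the latter case $D$ has an attachment in $W$, because $W$ is connected and meets $Z$. So $D-(W\cup\{c\})$ has at most three neighbors in $G$, and it is empty or is a fragment adjacent to $c$. We let it take the place of $D$, with representative $c$. Now no representative lies in $W$. If $Z_W$ is a path, replace it either by a Hamilton $ab$-path of $J_W$, or by a Hamilton $ab$-path of $J_W-c$ together with an edge from $c$ to $W$. If $Z_W=Z$, do the same with Hamilton cycles. The two choices give cycles of different parities, and $c$ is good in both. Take the even one and hang the bridges.

\medskip
In the remaining cases every fragment in $I$ contains a cubic vertex.

\medskip
{\em Case 2: $B[I]$ is disconnected.}\\
By (C2) there are exactly two components, one for each $xy$-path in the outer cycle. Both are fragments adjacent to $x$ and $y$, and each contains exactly one cubic vertex. The union of the two even $xy$-routes given by Lemma \ref{one} is the required cactus.

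\medskip
{\em Case 3: $B[I]$ is connected.}\\
Choose $Z$ through a cubic vertex of $I$, if there is one. We may assume that $Z$ is odd. It has at most one bridge $D$. If $D$ exists, it has at least two attachments on $Z$, not all in $\{x,y\}$, and by Lemma \ref{one} any two attachments are joined by an even route of $D$. Let $Z^+,Z^-$ be the $xy$-paths in $Z$.

Suppose that inner vertices $p$ of $Z^+$ and $q$ of $Z^-$ are joined by a chord or by a route of $D$. This forms an even cycle with one of the two $pq$-paths in $Z$. If this cycle contains $x$, we hang $Z^+[p,y]$ at $p$ and $Z^-[q,y)$ at $q$. If it contains $y$, we proceed symmetrically. We obtain a bipartite cactus $K_{pq}$ that contains $V(Z)$ and in which $x,y$ are good. If a route of $D$ was used, or if $D$ does not exist, then $K_{pq}$ is spanning.

So we may assume that all attachments of $D$ on $Z$ lie on $Z^+$. Suppose that two of them, $p\notin\{x,y\}$ and $q$, are at odd distance on $Z^+$. Then we replace $Z^+[p,q]$ by an even route and hang $Z^+[p,q)$ at $p$. Hence we may also assume:
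\begin{itemize}
\item[($**$)] any two attachments of $D$ on $Z$, other than the pair $x,y$, are at even distance on $Z^+$.
\end{itemize}
If one of the two paths is a single edge, we may take it to be $Z^-$. Then $Z^+$, together with an even route of $D$ between a pair as in ($**$) if $D$ exists, is the required cactus.

Otherwise, since $B[I]$ is connected, there is a chord $pq$ between inner vertices $p$ of $Z^+$ and $q$ of $Z^-$. We are done unless $D$ exists. Call $D$ {\em special} if it has exactly two attachments on $Z$, one in $\{x,y\}$ and another which we call $z$. We claim that if $D$ is special, the chord can be chosen with $p\ne z$.

Suppose not, and let the attachments be, say, $x$ and $z$. The third neighbor of $D$ is outside $B$, so $D$ contains an external vertex of $B$ and lies outside $Z$. The chord $zq$ lies inside $Z$, because $x$ and $y$ are external. A path through $D$ from $x$ to $z$, the chord $zq$ and $Z^-[x,q]$ form a cycle that encloses $Z^+(x,z)$ but not $Z^+(z,y]$. The path $Z^+(x,z)$ is nonempty by ($**$), and it has no neighbor in $D$ or in $Z^-(x,y)$. So its only neighbors are $x$ and $z$, contrary to (C2). This proves the claim.

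By symmetry assume that the even cycle of $K_{pq}$ contains $x$. If $D$ has an attachment on $Z^+(x,p)$, hang $D$ there. If $D$ has two attachments on $Z^+[p,y]$, add an even route between them to $K_{pq}$; it closes an even cycle by ($**$). Otherwise $D$ is special, with attachments $x$ and $z\in Z^+(p,y)$. An even $xz$-route of $D$, the path $Z^+[p,z]$, the chord $pq$ and $Z^-[x,q]$ then form a cycle, which is even by ($**$). On it we hang $Z^+(x,p]$ at $p$, $Z^+[z,y]$ at $z$, and $Z^-[q,y)$ at $q$.
\qed

Applying the theorem to the blocks of $J_X-\{b,c\}$ and of $J_X-c$ gives the following.

\begin{corollary}\label{light}
Every light fragment $X$ is attachable. Moreover, if $N(X)=\{a,b,c\}$, then $J_X-c$ has a spanning bipartite cactus in which $a$ and $b$ are good.
\end{corollary}

At the top level, a triangular face lets us choose the parity of the cycle.

\begin{lemma}\label{root}
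Let $\Delta$ be a triangular face of $G$ and let $r$ be a vertex not on $\Delta$. There is a cycle $Z$ through $r$ and $V(\Delta)$ whose bridges are fragments and which has the following property. If all its bridges are attachable, then $G$ has a spanning bipartite cactus and $G\Box K_2$ is pancyclic.
\end{lemma}
\proof
Let $\Delta=abc$ be the outer face. Lemma \ref{cycle}, applied to $G-c$ with $e=ab$, gives a sparse cycle $Z_0$ through $ab$ and $r$ whose bridges have distinct representatives other than $a,b$. Let $Z$ arise from $Z_0$ by replacing $ab$ with the path $acb$. It has the same bridges, and they are fragments of $G$. Let $K_0=Z$ if $Z$ is even, and let $K_0$ be $Z_0$ together with the edge $ac$ otherwise. Hanging the bridges on $K_0$ gives a spanning bipartite cactus. Nothing is hung at $a$, $b$ or $c$.

Let $\ell=|V(Z_0)|$. In an end block that is not part of $K_0$ we can delete a neighbor of the cutvertex and still have a bipartite cactus. Hence for each $m$ with $\ell+1\le m\le |V(G)|$ there is a bipartite cactus of order $m$ that contains $K_0$. The cycle described after Proposition \ref{cactus} has length $2m$. Up to exchanging the layers, it contains $a_0a_1c_1c_0b_0b_1$ or $a_0c_0c_1a_1b_1b_0$. Replacing this path by $a_0b_0c_0c_1b_1$ or $a_0c_0c_1b_1b_0$, respectively, gives a cycle of length $2m-1$.

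For $2\le m\le\ell$, the prism over a subpath of $Z_0$ of order $m$ containing $ab$ has a cycle of length $2m$ through $a_0b_0$. Inserting $c_0$ gives a cycle of length $2m+1$. Finally, $\Delta$ gives a cycle of length three.
\qed

It remains to choose $\Delta$ and $r$. The next two lemmas take care of fragments that overlap.

\begin{lemma}\label{split}
Let $X$ be a fragment and let $Z$ be a cycle that meets both $X$ and $\overline X$. Suppose that every fragment that is disjoint from $Z$ and is contained in $X$ or in $\overline X$ is light. Then every bridge $U$ of $Z$ that is a fragment is attachable.
\end{lemma}
\proof
At least two vertices of $N(X)$ lie on $Z$. If $U$ misses $N(X)$, then $U$ is light. Otherwise $U\cap N(X)$ is a single vertex $d$. Put $U_1=U\cap X$ and $U_2=U\cap\overline X$. Both $X$ and $\overline X$ are connected, are adjacent to $d$ and meet $Z$, so $U$ has an attachment in each of them. Hence $U_1$ is empty, or it is a light fragment whose neighbors are $d$ and the two attachments of $U$ outside $\overline X$. The analogous statement holds for $U_2$.

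Let $z\in N(U)$. If $z\in N(U_1)$, Corollary \ref{light} gives a bipartite cactus on $U_1\cup\{z,d\}$ in which $z$ and $d$ are good, and we hang $U_2$ at $d$. The case $z\in N(U_2)$ is symmetric. Otherwise $z$ is adjacent to $d$. Also, one of $U_1,U_2$ is empty, as otherwise $N(U)\subseteq N(U_1)\cup N(U_2)$. We take the edge $zd$ and hang the other one at $d$.
\qed

\begin{lemma}\label{helly}
Let $\Delta$ be a triangular face and let $\mathcal F$ be a nonempty family of pairwise intersecting fragments disjoint from $\Delta$. Then some member of $\mathcal F$ has a vertex $r$ such that every cycle through $r$ and $V(\Delta)$ meets all members of $\mathcal F$.
\end{lemma}
\proof
Add a vertex inside $\Delta$ adjacent to its three vertices. This gives a polyhedron, and the neighbors of the sets considered below do not change. For all vertex sets $Y,Y'$ we have
$$|N(Y\cap Y')|+|N(Y\cup Y')|\le |N(Y)|+|N(Y')|.$$
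Hence unions and intersections of intersecting fragments that avoid $\Delta$ and the new vertex are fragments of the new polyhedron.

Take a maximal subfamily of $\mathcal F$ that has a common vertex $r$. Suppose that a cycle $Z$ through $r$ and $V(\Delta)$ misses some $X\in\mathcal F$. Then $X$ misses the intersection of the subfamily. Choose $X_1,\ldots,X_k$ in the subfamily with $X\cap X_1\cap\dots\cap X_k=\emptyset$ and $k$ least; then $k\ge2$. Put $Y=X_1$, $Y'=X_2\cap\dots\cap X_k$ and $W=Y\cap Y'$.

The set $Y\cap(X\cup Y')$ is a fragment and so is connected. It is the disjoint union of the nonempty sets $W$ and $X\cap Y$. Hence $N(W)$ has a vertex in $X\cap Y$, and by symmetry it has another one in $X\cap Y'$. But $Z$ contains $r\in W$ and three vertices outside $W$, so it contains at least two of the three vertices of $N(W)$. Thus $Z$ meets $X$, a contradiction.
\qed

\begin{lemma}\label{triangle}
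A heavy fragment $X$ with at most four cubic vertices meets a triangular face.
\end{lemma}
\proof
Obtain $B$ from $J_X$ by deleting the vertices of $N(X)$ that have degree one in $J_X$. Then $B$ is not bipartite. It is also 2-connected. Indeed, a cutvertex $d$ would lie in $X$, and the part of $X$ in each component of $B-d$ would be nonempty and adjacent to at least two vertices of $N(X)$, while no vertex of $N(X)$ is adjacent to two such parts.

Let $k$ be the length of the outer cycle of $B$, and let $j=|V(B)\cap N(X)|$. These $j$ vertices are external and pairwise nonadjacent, so $k\ge 2j$. Suppose that no bounded face of $B$ is a triangle, and let $\varepsilon$ be the sum of $|F|-4$ over the bounded faces. Then $\varepsilon\ge1$ and $k+\varepsilon$ is even, so $k+\varepsilon\ge\max\{4,2j+2\}$. The $3-j$ deleted edges end on the outer cycle, and each vertex of $N(X)$ in $B$ has degree at least two. So (\ref{euler2}) gives
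$$4+\varepsilon\le\sum_{v\in X}(4-\deg_G v)+(3-j)-(k-j)+j\le 7-k+j .$$
Thus $k+\varepsilon\le 3+j$, which forces $j=1$, $k=3$ and equality throughout. The vertex of $N(X)$ in $B$ therefore has degree two, and its two neighbors are adjacent. Faces of $G$ are induced cycles, so the bounded face at this vertex is a triangle, a contradiction.
\qed

\begin{theorem}\label{local}
Let $G$ be a polyhedron with a triangular face. Suppose that for every 3-cut $S$, one of the components of $G-S$ contains at most two cubic vertices of $G$. Then $G$ has a spanning bipartite cactus, and its prism is pancyclic.
\end{theorem}
\proof
Let $\Delta$ be a triangular face. If all fragments are light, apply Lemma \ref{root} with any $r$, and Corollary \ref{light}. Otherwise let $X$ be a minimal heavy fragment. Then $\overline X$ has at most two cubic vertices. Since $\Delta$ is nonseparating, it meets one of $X,\overline X$, and we choose $r$ in the other. The cycle of Lemma \ref{root} satisfies the hypothesis of Lemma \ref{split}, so its bridges are attachable.
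\qed

\begin{theorem}\label{eight}
Every polyhedron $G$ with at most eight cubic vertices has a spanning bipartite cactus, and hence is prism-hamiltonian. If $G$ is not bipartite, and in particular if it has at most seven cubic vertices, then its prism is pancyclic.
\end{theorem}
\proof
If $G$ has no triangular face, then by (\ref{euler}) it has exactly eight cubic vertices and all its faces are quadrilaterals, so it is bipartite. The cycle of Corollary \ref{xy} is then even and its bridges are light fragments, and Corollary \ref{light} gives the cactus.

Now let $\Delta_0$ be a triangular face. Suppose that the heavy fragments disjoint from $\Delta_0$ pairwise intersect. Choose $r$ by Lemma \ref{helly}, or arbitrarily off $\Delta_0$ if there are no such fragments. Then all bridges of the cycle of Lemma \ref{root} are light, and we are done.

Otherwise there are two disjoint heavy fragments. One of them has at most four cubic vertices, and we choose a minimal heavy fragment $X$ inside it. By Lemma \ref{triangle}, some triangular face $\Delta$ meets $X$, and so avoids $\overline X$. There are at most five cubic vertices in $\overline X$, so the heavy fragments contained in $\overline X$ pairwise intersect. Choose $r\in\overline X$ by Lemma \ref{helly}, or arbitrarily if there are no such fragments. The cycle $Z$ given by Lemma \ref{root} for $\Delta$ and $r$ meets $X$, $\overline X$ and every heavy fragment contained in $\overline X$. The fragments in $X$ that avoid $Z$ are light by the minimality of $X$. By Lemma \ref{split}, all bridges of $Z$ are attachable.
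\qed

The cube has eight cubic vertices and its prism is bipartite, so the bound seven is best possible.

\section{Two constructions}

To put an {\em octahedron} into a triangular face means to insert a triangle and to join each of its vertices to a different pair of corners, so that an octahedron is formed. To put a {\em trap with root} $z$ into a triangular face $zab$ means to insert
\begin{itemize}
\item[(i)] a vertex $y$ adjacent to $z,a,b$,
\item[(ii)] in the face $zya$, a vertex $p$ adjacent to $z,y,a$,
\item[(iii)] in the face $zyb$, an edge $qq'$, with $q$ adjacent to $z,b$ and $q'$ adjacent to $y,b$,
\item[(iv)] in the face $yab$, an octahedron, whose three new vertices form the set $W$.
\end{itemize}
The trap is the set $X=\{y,p,q,q'\}\cup W$. Its cubic vertices are $p,q,q'$. Each step glues a polyhedron onto a triangular face, so both operations turn polyhedra into polyhedra.

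\begin{lemma}\label{trap}
The prism over $G[X\cup\{z\}]$ has no Hamilton $z_0z_1$-path. In particular, a trap is not attachable at its root.
\end{lemma}
\proof
The vertices $y_0,y_1$ would divide such a path into three parts, and each part would have to cover exactly one of the prisms over $\{p\}$, $\{q,q'\}$ and $W$. Since $W$ is not adjacent to $z$, it is covered by the middle part. The other two parts join $z_0$ to $y_i$ and $z_1$ to $y_{1-i}$ for some $i$. So either both have their ends in one layer, or both have their ends in different layers. The part through $p_0,p_1$ has its ends in different layers. The other part has its ends in one layer, because a Hamilton path of the 4-cycle $q_0q_1q_1'q_0'$ has adjacent ends. This is a contradiction. The second assertion follows from Proposition \ref{cactus}.
\qed

\begin{theorem}\label{fortyfive}
There are arbitrarily large polyhedra with exactly 45 cubic vertices that are not prism-hamiltonian.
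\end{theorem}
\proof
Take any plane triangulation with at least five vertices. In five of its faces insert vertices $z^1,\ldots,z^5$, each adjacent to the three corners. Let $S$ be the vertex set of the resulting triangulation. Put a trap with root $z^i$ into each of the three faces at $z^i$, and put an octahedron into every other face. The polyhedron $G$ so obtained has 15 traps and exactly 45 cubic vertices, and $G-S$ has $2|S|-4$ components.

Suppose that the prism over $G$ has a Hamilton cycle. The $2|S|$ vertices over $S$ divide it into $2|S|$ paths. Each path is a single edge or has all its inner vertices over one component of $G-S$. Select one path for each component; exactly four paths remain. The vertices $z^i$ are pairwise nonadjacent and have different traps. So for some $z=z^i$, no remaining path is an edge at $z_0$ or $z_1$, and none enters a trap of $z$. Then the prism over each of the three traps of $z$ is covered by a single path, and these three paths contain all four edges of the cycle at $z_0$ and $z_1$. One of them therefore joins $z_0$ to $z_1$, contrary to Lemma \ref{trap}.
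\qed

In particular the proportion of cubic vertices in these graphs tends to zero, which answers the question at the end of \cite{source}. The smallest of them has 118 vertices.

\begin{theorem}\label{sharp}
There is a polyhedron with a triangular face and without a spanning bipartite cactus in which every 3-cut has a side with at most three cubic vertices.
\end{theorem}
\proof
Take a plane triangulation with vertex set $V_1$, where $m=|V_1|$ is large. Insert a vertex of degree three into each face, and let $V_2$ be the set of these $2m-4$ vertices. Let $T$ be the barycentric subdivision of the resulting triangulation, and put $S=V(T)$. We call the vertices of $T$ that subdivide edges {\em roots}. They have degree four, and each face of $T$ contains exactly one of them. Obtain $G$ by putting a trap with this root into each face. Every triangle of $T$ is a face, so $T$ is 4-connected. Hence one side of every 3-cut of $G$ lies in a single trap, and has at most three cubic vertices.

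Suppose that $K$ is a spanning bipartite cactus of $G$, and regard each cut edge of $K$ as a cycle of length two. A block with $k\ge1$ vertices in $S$ is divided by them into $k$ {\em segments}. Each segment is an edge of $T$ or runs through one trap. There are at most $2|S|$ segments, and each of the $2|S|-4$ traps has at least one. Consequently all but at most four vertices of $S$ lie in two blocks, at most four segments are edges, and all but at most four traps have exactly one segment. Below, $O(1)$ denotes a bound independent of $m$.

All but $O(1)$ roots $z$ lie in two blocks, are not the end of a segment that is an edge, and have exactly one segment in each of their four traps. By Lemma \ref{trap}, none of these four segments has both ends at $z$. Four ends of segments lie at $z$, so each of the four segments joins $z$ to a different vertex from $z$. It follows that only $O(1)$ blocks have $k=1$. Summing over the blocks with $k\ge2$, we get $\sum k\ge 2|S|-O(1)$. Also $\sum(k-1)\le|S|-1$, since the blocks are arranged in a tree. Hence $\sum(k-2)=O(1)$.

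Thus for all but $O(1)$ roots $z$, both blocks at $z$ have $k=2$. Each of them consists of the segments of two traps that lie on the two sides of an edge $zv$ of $T$. The two blocks use all four traps of $z$, so the two vertices $v$ are opposite neighbors of $z$ in $T$.

All but $O(1)$ vertices $v\in V_2$ lie in two blocks, are not the end of a segment that is an edge, and are adjacent only to roots of the kind just described. The two blocks at such a vertex lead to two different roots. The second block at each of these roots leads to the neighbor opposite to $v$, which belongs to $V_1$. This gives $2|V_2|-O(1)=4m-O(1)$ distinct blocks that meet $V_1$. But at most $2m$ blocks meet $V_1$, a contradiction for large $m$.
\qed

Theorems \ref{eight} and \ref{fortyfive} leave a gap, and we do not know whether Theorem \ref{local} needs a triangular face.

\begin{problem}
What is the least number of cubic vertices in a polyhedron that is not prism-hamiltonian? Is it 45? Does every polyhedron in which each 3-cut has a side with at most two cubic vertices have a spanning bipartite cactus?
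\end{problem}

\begin{thebibliography}{99}

\bibitem{BE} D. P. Biebighauser, M. N. Ellingham, Prism-hamiltonicity of triangulations, J. Graph Theory 57 (2008), 181--197.

\bibitem{BZ} G. Brinkmann, C. T. Zamfirescu, Polyhedra with few 3-cuts are hamiltonian, Electron. J. Combin. 26(1) (2019), \#P1.39.

\bibitem{cada} R. \v Cada, T. Kaiser, M. Rosenfeld, Z. Ryj\'a\v cek, Hamiltonian decompositions of prisms over cubic graphs, Discrete Math. 286 (2004), 45--56.

\bibitem{ENS} M. N. Ellingham, P. Salehi Nowbandegani, S. Shan, Toughness and prism-hamiltonicity of $P_4$-free graphs, arXiv:1901.01959.

\bibitem{GR} Z. Gao, R. B. Richter, 2-walks in circuit graphs, J. Combin. Theory Ser. B 62 (1994), 259--267.

\bibitem{GRY} Z. Gao, R. B. Richter, X. Yu, 2-walks in 3-connected planar graphs, Australas. J. Combin. 11 (1995), 117--122; erratum, 36 (2006).

\bibitem{IMZ} D. Ikegami, S. Maezawa, C. T. Zamfirescu, On 3-polytopes with non-Hamiltonian prisms, J. Graph Theory 97 (2021), 569--577.

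\bibitem{JY} B. Jackson, X. Yu, Hamilton cycles in plane triangulations, J. Graph Theory 41 (2002), 138--150.

\bibitem{kaiser} T. Kaiser, Z. Ryj\'a\v cek, D. Kr\'al', M. Rosenfeld, H.-J. Voss, Hamilton cycles in prisms, J. Graph Theory 56 (2007), 249--269.

\bibitem{lo} O.-H. S. Lo, On the hamiltonian property hierarchy of 3-connected planar graphs, Electron. J. Combin. 29(4) (2022), \#P4.18.

\bibitem{paulraja} P. Paulraja, A characterization of hamiltonian prisms, J. Graph Theory 17 (1993), 161--171.

\bibitem{RB} M. Rosenfeld, D. Barnette, Hamiltonian circuits in certain prisms, Discrete Math. 5 (1973), 389--394.

\bibitem{counter} S. \v Spacapan, A counterexample to prism-hamiltonicity of 3-connected planar graphs, J. Combin. Theory Ser. B 146 (2021), 364--371.

\bibitem{source} S. \v Spacapan, Polyhedra without cubic vertices are prism-hamiltonian, arXiv:2104.04266.

\bibitem{thomassen} C. Thomassen, A theorem on paths in planar graphs, J. Graph Theory 7 (1983), 169--176.

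\bibitem{tutte} W. T. Tutte, A theorem on planar graphs, Trans. Amer. Math. Soc. 82 (1956), 99--116.

\end{thebibliography}

\end{document}
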